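# A rank-one proof of Dodd's equivalence with affine Soergel modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodd proved that Kostant–Whittaker reduction is fully faithful on tilting modules over the quantized Grothendieck resolution. Consequently, the equivariant derived category is a homotopy category of affine singular Soergel bimodules. We give a short, self-contained proof. We order line bundles by the Euclidean distance of their weights from a variable point, and one computation on $\mathbb P^1$ shows how this order moves with the point. No braid relation, exotic t-structure, deformation argument or constructible sheaf is needed. The braid relations come out as a corollary.

## 1. Introduction

The main theorem of [D, §4.6] states that a functor $\kappa$ is fully faithful on a category $\mathcal T$ of tilting modules, and that

$$D^b\mathrm{Mod}^{G\times\mathbb G_m}(\tilde D_h)\cong K^b(\mathcal T)\cong K^b(\mathcal M_{asp}).$$

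**Previous proofs.** Dodd starts from two substantial results: the affine braid group action of Riche and Bezrukavnikov–Riche [R, BR], and Bezrukavnikov's exotic t-structure on the Springer resolution $\tilde{\mathcal N}$ [B]. He lifts tilting objects to the Grothendieck resolution $\tilde{\mathfrak g}$. He then lifts adjunctions and braid relations to $\tilde D_h$ using noncommutative Fourier–Mukai kernels, and he analyses $\kappa$ by the theorems of Kostant and Skryabin. I know of no other proof for $\tilde D_h$.

Mautner and Riche [MR1, MR2] treat $\tilde{\mathfrak g}$ and $\tilde{\mathcal N}$, also in positive characteristic. They use the same two inputs, and they prove full faithfulness with the help of parity sheaves on the affine Grassmannian. Related equivalences are proved using constructible sheaves in [AB, DT], and using the noncommutative Springer resolution in [L].

**What is new.** The theorem is Dodd's; the contribution is the proof. It uses only the PBW theorem, the Harish-Chandra isomorphism, the Bruhat decomposition, the cohomology of $\mathbb P^1$, and general homological algebra. There are three simplifications.

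1. We compute directly with $\tilde D_h$-modules. All the required properties of reflection functors, including compatibility with $\kappa$, follow from one short exact sequence (§4).
2. We define costandard objects using balls of weights with *arbitrary centre*. Since the affine Weyl group permutes balls, the affine wall can be treated exactly like a finite wall (§5). This replaces both substantial inputs.
3. Full faithfulness follows from the five lemma, and holds for all objects with a costandard filtration (§6). We need neither self-adjointness of reflection functors nor any theorem about Soergel bimodules.

**Borrowed ideas.** The quantized reflection functors, the tilting objects and $\kappa$ are from [D], where $\kappa$ is modelled on [BF]. The definition of costandard objects by orthogonality is from [B]. So is the analogue of Proposition 5 for convex sets centred at the origin; see also [MR1, §3]. Indexing by alcoves appears in [BM], moving windows of weights in [HS], and ordering weights by length in [vdK]. Lemma 2 is a form of the familiar cleanness of Whittaker $D$-modules; compare [G].

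## 2. Definitions and statement

### Roots and alcoves

Let $k$ be algebraically closed of characteristic zero. (The theorem fails in positive characteristic; see §7.3.) Let $G$ be connected reductive with simply connected derived group. Fix $T\subset B$, with character lattice $X$ and Weyl group $W$. The roots of $B$ are negative.

Let $N^+$ be the unipotent subgroup with the positive roots, and let $Q_+$ be the monoid they generate. Put $\mathcal O(\lambda)=G\times^Bk_\lambda$. Fix $\varpi\in X$ with $\langle\varpi,\alpha^\vee\rangle=1$ for all simple roots $\alpha$, and fix a $W$-invariant Euclidean norm on $X_{\mathbb R}$.

The group $\widehat W=X\rtimes W$ acts on $X_{\mathbb R}$, with translations written $t_\lambda$. It permutes the hyperplanes

$$H_{\beta,n}=\{p:\langle p,\beta^\vee\rangle=n\},\qquad \beta>0,\ n\in\mathbb Z,$$

and the open alcoves that they bound. Let

$$a_0=\{p:0<\langle p,\beta^\vee\rangle<1\text{ for all }\beta>0\},\qquad X_0=X\cap\overline{a_0}.$$

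Let $\mathbb S$ be the set of reflections $s$ in the walls $H_s$ of $a_0$.

### Soergel modules

Let $A=\mathrm{Sym}(\mathfrak t)[\hbar]$, with generators in degree 2. Put $Z=A^W$ and $\widetilde A=A\otimes_{k[\hbar]}Z$. The group $\widehat W$ acts on $\operatorname{Spec}A$ by

$$t_\lambda v\,(\xi,\hbar)=(v\xi+\hbar\lambda,\hbar).$$

On graded $\widetilde A$-modules, let $J_w$ be direct image along $w\in\widehat W$ in the first factor. For a reflection $s$, let $\mathsf B_s=A\otimes_{A^s}(-)$. Put $A_\lambda=J_{t_\lambda}A$. Then

$$J_wA_\lambda\cong A_{w\lambda},\qquad J_w^{-1}\mathsf B_sJ_w\cong\mathsf B_{w^{-1}sw}.$$

Let $\mathcal M$ be the closure of the modules $\mathsf B_{s_1}\cdots\mathsf B_{s_n}A_\nu$, for $s_i\in\mathbb S$ and $\nu\in X_0$, under finite sums, summands and grading shifts. This is Dodd's $\mathcal M_{asp}$.

### Differential operators

Let $U_\hbar$ be the Rees algebra of $U(\mathfrak g)$, with $\mathfrak g$ and $\hbar$ in degree 2. For a parabolic $P\supseteq B$, let $\mathfrak n_P$ be the nilradical of its Lie algebra. Let $\mathscr D_P$ be the quotient of the smash product $\mathcal O_{G/P}\otimes U_\hbar$ by the ideal generated by $G\times^P\mathfrak n_P$.

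By PBW, $\mathscr D_P$ is flat over $k[\hbar]$ and locally free over $\mathcal O$ on either side, and

$$\mathscr D_P/\hbar=\mathrm{Sym}\bigl(G\times^P(\mathfrak g/\mathfrak n_P)\bigr).$$

The $\rho$-shifted Harish-Chandra isomorphism for the Levi factor maps $A^{W_P}$ to central invariant sections of $\mathscr D_P$, compatibly with change of $P$. In particular, $Z$ is the centre of $U_\hbar$.

Let $\mathcal C_P$ be the bounded derived category of coherent, graded, weakly $G$-equivariant $\mathscr D_P$-modules. We omit the subscript when $P=B$. Thus $\mathscr D=\tilde D_h$, and $\mathcal C$ is the category to be described.

Write $\partial_x$ for the derivative of the $G$-action. The formula

$$m\cdot x=xm-\hbar\,\partial_xm\qquad(x\in\mathfrak g)$$

defines a right $U_\hbar$-action on each module, commuting with $\mathscr D_P$. On $\mathscr D_P$ itself, it is right multiplication.

### Conventions

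Functors are derived and are computed in quasi-coherent equivariant modules. We use the standard dg enhancements, so cones of natural transformations are functorial. The grading shift is $(j)$, and $\simeq$ means *isomorphic up to a grading shift*. We put

$$\mathrm{Ext}^i(E,F)=\bigoplus_j\mathrm{Hom}(E,F(j)[i]).$$

"Generate" allows cones, summands and both kinds of shift.

We use two general facts [BS, K]. The bounded derived category of an abelian category is idempotent complete. If it is the thick closure of a full additive subcategory $\mathcal T$ that is closed under summands and has no morphisms of nonzero cohomological degree, then it is equivalent to $K^b(\mathcal T)$. We call the second fact the *tilting theorem*.

### Kostant–Whittaker reduction

Fix a character $\psi$ of $\mathfrak n^+$ that is nonzero on every simple root vector. Define

$$\mathrm{Wh}(E)=E\otimes^L_{U_\hbar(\mathfrak n^+)}k[\hbar]_\psi,\qquad
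\kappa_P(E)=R\Gamma(G/P,\mathrm{Wh}(E))^{N^+}.$$

We compute $\mathrm{Wh}(E)$ by the Chevalley–Eilenberg complex $E\otimes\Lambda^\bullet\mathfrak n^+$.

Then $\kappa_P(E)$ is a complex of graded $A^{W_P}\otimes_{k[\hbar]}Z$-modules, with $Z$ acting through the right action. The grading is the Kazhdan grading: degree $d$ and weight $\mu$ give degree $d-\langle\mu,2\rho^\vee\rangle$. In particular, $\kappa=\kappa_B$ is a triangulated functor to the derived category of graded $\widetilde A$-modules.

### Reflection functors

Let $\theta_\lambda=\mathcal O(\lambda)\otimes(-)$, with $\mathfrak g$ acting by the Leibniz rule. Put $L_\lambda=\theta_\lambda\mathscr D$.

For a simple root $\alpha$, let $P$ be the corresponding minimal parabolic and let $q:G/B\to G/P$ be the projection. The ring map $q^{-1}\mathscr D_P\to\mathscr D$ gives adjoint functors

$$\pi^*=\mathscr D\otimes^L_{q^{-1}\mathscr D_P}q^{-1}(-),\qquad \pi_*=Rq_*.$$

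Put $R_\alpha=\pi^*\pi_*$, and define $S_\alpha$ by the counit triangle

$$S_\alpha\to R_\alpha\to\mathrm{Id}.$$

Proposition 5 will show that $S_\alpha$ is invertible. For $s=s_\alpha$, put $R_s=R_\alpha$ and $S_s=S_\alpha$.

Every other $s\in\mathbb S$ has $H_s=H_{\beta,1}$ for some $\beta$. Choose $v\in W$ such that $\alpha=-v\beta$ is simple, and choose a reduced expression $v=s_{\alpha_1}\cdots s_{\alpha_r}$. Put

$$\Phi_s=\theta_\varpi S_{\alpha_1}\cdots S_{\alpha_r},\qquad
R_s=\Phi_s^{-1}R_\alpha\Phi_s,\qquad S_s=\Phi_s^{-1}S_\alpha\Phi_s.\tag{1}$$

Let $\mathcal T$ be the closure of the objects $R_{s_1}\cdots R_{s_n}L_\nu$, for $s_i\in\mathbb S$ and $\nu\in X_0$, under finite sums, summands and grading shifts. This is Dodd's definition with an explicit choice of conjugating element. We check this in §7.2, where we also show that the choice is immaterial.

> **Theorem (Dodd).** The category $\mathcal T$ generates $\mathcal C$, and $\mathrm{Ext}^i(\mathcal T,\mathcal T)=0$ for $i\ne0$. The functor $\kappa$ is fully faithful on $\mathcal T$, and
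> $$\kappa(R_{s_1}\cdots R_{s_n}L_\nu)\simeq\mathsf B_{s_1}\cdots\mathsf B_{s_n}A_\nu.$$
> Hence $\mathcal C\cong K^b(\mathcal T)\cong K^b(\mathcal M)$, compatibly with grading shifts.

## 3. Line bundles

The functor $I_P(\mathcal V)=\mathscr D_P\otimes_{\mathcal O}\mathcal V$ is exact and left adjoint to the forgetful functor. Thus, for an equivariant vector bundle $\mathcal V$,

$$\mathrm{Ext}^i(I_P\mathcal V,E)=H^i(G/P,\mathcal V^\vee\otimes E)^G.\tag{2}$$

Adjunction also gives $L_\lambda=I(\mathcal O(\lambda))$ and $\pi^*I_P=Iq^*$.

**Lemma 1.**

(a) *The objects $I_P\mathcal V$ generate $\mathcal C_P$. The $L_\lambda$ generate $\mathcal C$.*

(b) *We have $\mathrm{Ext}^\bullet(L_\mu,L_\lambda)=0$ unless $\mu\in\lambda+Q_+$. Also, $\mathrm{Ext}^\bullet(L_\lambda,L_\lambda)=A$, in cohomological degree zero.*

*Proof.* (a) Every coherent module $E$ has a resolution $E^\bullet$ by modules induced from graded equivariant vector bundles. By (2), $\mathrm{Ext}^\bullet(E,F)$ is the invariant hypercohomology of $\mathcal Hom_{\mathscr D_P}(E^\bullet,F)$.

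Locally, $\mathscr D_P$ has finite global dimension, since its order filtration has a regular commutative associated graded ring. So $\mathrm{Ext}^i(E,F)$ vanishes for large $i$, uniformly in the module $F$. Hence $E$ is a summand of a sufficiently long brutal truncation of $E^\bullet$. Finally, equivariant vector bundles on $G/B$ are filtered by line bundles.

(b) The fibre of $\mathscr D$ at the base point is $U_\hbar/\mathfrak nU_\hbar$. By (2), the groups in question are computed by the Lie algebra cochain complex

$$\bigl(k_{\lambda-\mu}\otimes\Lambda^\bullet\mathfrak n^*\otimes U_\hbar/\mathfrak nU_\hbar\bigr)^T.$$

The tensor product of the last two factors has weights in $Q_+$. Its zero weight space is $A$, in cohomological degree zero. ∎

**Lemma 2.** *We have $\kappa\mathscr D\cong A$ and $\kappa\theta_\lambda\simeq J_{t_\lambda}\kappa$.*

*Proof.* We show that $\kappa(E)$ is the fibre $\mathrm{Wh}(E)_e$ at the base point. The terms of $\mathrm{Wh}(E)$ are $\mathcal O$-flat, because $E$ is $G$-equivariant.

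Let $x=vB$ with $1\ne v\in W$. Choose a simple root $\alpha$ with $v^{-1}\alpha<0$. The root vector $e_\alpha$ lies in $\mathrm{Ad}(v)\mathfrak n$, so its left action on the fibre $E_x$ is zero. Its right action there is therefore $-\hbar\partial_{e_\alpha}$, which is locally nilpotent.

Since $\psi(e_\alpha)\ne0$, the element $e_\alpha$ acts invertibly on the complex $\mathrm{Wh}(E)_x$. By Cartan's formula, this action is null-homotopic. So the complex is acyclic. By $N^+$-equivariance, $\mathrm{Wh}(E)$ has acyclic fibres at all scheme points outside the open Bruhat cell $j:N^+\hookrightarrow G/B$.

By noetherian induction, its tensor product with any quasi-coherent sheaf supported outside that cell is acyclic. Applying this to $j_*\mathcal O/\mathcal O$ gives

$$\mathrm{Wh}(E)\cong j_*j^*\mathrm{Wh}(E).$$

The cell is affine and is a free $N^+$-orbit, so $\kappa(E)\cong\mathrm{Wh}(E)_e$. This also shows that it makes no difference whether $\Gamma(-)^{N^+}$ is derived.

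By PBW, $\mathscr D_e=A\otimes_{k[\hbar]}U_\hbar(\mathfrak n^+)$, which gives $\kappa\mathscr D\cong A$. On $(\theta_\lambda E)_e=k_\lambda\otimes E_e$, the right action is unchanged, while $t\in\mathfrak t\subset A$ acts as $t+\hbar\lambda(t)$. This gives the second formula. ∎

## 4. One simple root

Fix a simple root $\alpha$, with $P$ and $q$ as above. Abbreviate $s=s_\alpha$, $R=R_\alpha$ and $S=S_\alpha$.

Say that an equivariant vector bundle on $G/B$ has *type $d$* if its restriction to a fibre of $q$ is a sum of copies of $\mathcal O_{\mathbb P^1}(d)$. Bundles of type 0 are pullbacks, and $Rq_*$ kills bundles of type $-1$.

Let $\mathscr D'$ be the quotient of $\mathcal O_{G/B}\otimes U_\hbar$ by the ideal generated by $G\times^B\mathfrak n_P$. It contains the line bundle

$$\mathcal K=G\times^B(\mathfrak n/\mathfrak n_P)\cong\mathcal O(-\alpha)$$

in degree 2. This is the relative canonical bundle, of type $-2$. Consider the exact sequence of bimodules

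$$0\to\mathscr K\to\mathscr D'\to\mathscr D\to0.\tag{3}$$

Multiplication gives isomorphisms

$$\mathcal O\otimes_{q^{-1}\mathcal O}q^{-1}\mathscr D_P\cong\mathscr D'\cong q^{-1}\mathscr D_P\otimes_{q^{-1}\mathcal O}\mathcal O,\qquad
\mathcal K\otimes_{\mathcal O}\mathscr D'\cong\mathscr K\cong\mathscr D'\otimes_{\mathcal O}\mathcal K.$$

Indeed, by PBW these can be checked modulo $\hbar$, where they are evident statements about symmetric algebras.

Apply $Rq_*(-\otimes_{\mathcal O}\mathcal V)$ to (3), or tensor (3) with $q^{-1}M$ for $M\in\mathcal C_P$. This gives two triangles:

$$I_P\,Rq_*(\mathcal K\otimes\mathcal V)\to I_P\,Rq_*\mathcal V\to\pi_*I\mathcal V,\tag{4}$$

$$\mathcal K\otimes q^*M\to q^*M\to\pi^*M.\tag{5}$$

The second is a triangle of equivariant $\mathcal O$-modules. By (4), the identity $\pi^*I_P=Iq^*$ and Lemma 1, both $\pi_*$ and $\pi^*$ preserve bounded coherent complexes.

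**Lemma 3.** *There are natural isomorphisms*

$$S\pi^*\cong\pi^*(-2),\qquad \pi_*S\cong\pi_*(-2),\qquad
\kappa R\cong\mathsf B_s\kappa,\qquad \kappa S\cong J_s\kappa(-2).$$

*Proof.* We claim that the $A$-linear extension of the unit,

$$A\otimes_{A^s}M\to\pi_*\pi^*M,\tag{6}$$

is an isomorphism. By Lemma 1 and the projection formula, we may take $M=\mathscr D_P$. Triangle (4), for $\mathcal V=\mathcal O$, is then an exact sequence

$$0\to\mathscr D_P\to\pi_*\mathscr D\to\mathscr D_P(-2)\to0.$$

For degree reasons, the section $\alpha^\vee\in A$ maps to a constant. If this constant were zero, $\alpha^\vee$ would be an invariant section of $\mathscr D_P$. Its symbol would then be a $P$-fixed lift of $\alpha^\vee\in\mathfrak g/\mathfrak n$ to $\mathfrak g/\mathfrak n_P$. But the only $T$-fixed lift is $\alpha^\vee$ itself, which is not $P$-fixed. Since $A=A^s\oplus A^s\alpha^\vee$, the claim follows.

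Thus the cone of the unit is $\mathrm{Id}(-2)$. The triangle identities of the adjunction now give the first two isomorphisms.

By definition, $\kappa_P\pi_*$ is $\kappa$ with scalars restricted from $A$ to $A^s$. So the unit gives an $A^s\otimes Z$-linear map $\kappa E\to\kappa RE$. Its $A$-linear extension $\mathsf B_s\kappa E\to\kappa RE$ is an isomorphism, by (6) with $M=\pi_*E$. By the triangle identity, the counit becomes multiplication $\mathsf B_s\kappa E\to\kappa E$. The fibre of multiplication is $J_s\kappa E(-2)$. ∎

**Lemma 4.** *Let $Y=I\mathcal V$, with $\mathcal V$ of type 0 or 1.*

(a) *In type 0, $SY\cong Y(-2)$. In type 1, $SY\cong I\mathcal V'$, where $\mathcal V'=\mathcal V\otimes\mathcal O(-\alpha)$.*

(b) *The map $S:\mathrm{Hom}(Y,E)\to\mathrm{Hom}(SY,SE)$ is bijective for all $E\in\mathcal C$.*

*Proof.* (a) Type 0 follows from Lemma 3. In type 1, the first term of (4) vanishes. The counit $RY\to Y$ is therefore induced from the surjection in the Euler sequence

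$$0\to\mathcal V'\to q^*q_*\mathcal V\to\mathcal V\to0.\tag{7}$$

(b) We first construct *some* isomorphism

$$\phi_E:\mathrm{Hom}(Y,E)\to\mathrm{Hom}(SY,SE)$$

that is natural in $E$. In type 0, use adjunction and the first two formulas of Lemma 3.

In type 1, let $E'$ be the fibre of $q^*Rq_*E\to E$, so that $Rq_*E'=0$. By (5), there is a triangle

$$\mathcal K\otimes q^*Rq_*E\to E'\to SE.$$

In the derived category of equivariant $\mathcal O$-modules, we obtain

$$\mathrm{Hom}(\mathcal V,E)\cong\mathrm{Hom}(\mathcal V,E'[1])
\cong\mathrm{Hom}(\mathcal V',E')\cong\mathrm{Hom}(\mathcal V',SE).$$

The first isomorphism holds because $\mathcal V^\vee$ has type $-1$. The second follows from (7) and $Rq_*E'=0$. The third holds because $\mathcal V'^\vee\otimes\mathcal K$ has type $-1$. By (a) and adjunction, this defines $\phi_E$.

In either case, naturality gives $\phi_E(f)=S(f)\circ u$, where $u=\phi_Y(\mathrm{id})$. Since $\phi_Y$ is surjective, $u$ has a left inverse. The algebra $\mathrm{End}(SY)$ is finite-dimensional by (a) and (2), so $u$ is invertible. This proves (b). ∎

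For $p\in X_{\mathbb R}$ and $\lambda\in X$, define the *ball subcategory*

$$\mathcal C(p,\lambda)=\text{the subcategory generated by the }L_\mu\text{ with }|\mu-p|<|\lambda-p|.$$

Balls contain only finitely many weights, so we may argue by induction on $|\lambda-p|$.

**Proposition 5.** *The functor $S$ is an equivalence. If $0<\langle p,\alpha^\vee\rangle<1$, then for every $\lambda\in X$,*

$$S\,\mathcal C(p,\lambda)=\mathcal C(sp,s\lambda),\qquad
SL_\lambda\simeq L_{s\lambda}\ \text{ in }\ \mathcal C/\mathcal C(sp,s\lambda).$$

*Proof.* Put $n=\langle\lambda,\alpha^\vee\rangle$. Define $Y_\lambda=I\mathcal V_\lambda$ by the following table.

| Case | $\mathcal V_\lambda$ | Type | Set of weights $\Sigma_\lambda$ |
|---|---|---|---|
| $n\le0$ | $q^*q_*\mathcal O(s\lambda)$ | 0 | $\lambda,\lambda+\alpha,\dots,s\lambda$ |
| $n>0$ | $\mathcal O(\varpi)\otimes q^*q_*\mathcal O(\lambda-\varpi)$ | 1 | $\lambda,\lambda-\alpha,\dots,s\lambda+\alpha$ |

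The object $Y_\lambda$ is filtered by the $L_\mu$ with $\mu\in\Sigma_\lambda$, each occurring once. By Lemma 4(a), $SY_\lambda$ is filtered, up to a grading shift, by the corresponding $L_{s\mu}$. In the second row this uses $\Sigma_\lambda-\alpha=s\Sigma_\lambda$.

The values of $\alpha^\vee$ on $\Sigma_\lambda$ run from $n$ to $-n$ in the first row, and from $n$ to $2-n$ in the second. Since $0<\langle p,\alpha^\vee\rangle<1$, **the weight $\lambda$ is the unique point of $\Sigma_\lambda$ farthest from $p$.**

By induction on distance, the $Y_\mu$ with $|\mu-p|<|\lambda-p|$ generate $\mathcal C(p,\lambda)$, and their images under $S$ generate $\mathcal C(sp,s\lambda)$. In the respective quotients, $Y_\lambda\cong L_\lambda$ and $SY_\lambda\simeq L_{s\lambda}$.

In particular, each of the families $(Y_\lambda)$ and $(SY_\lambda)$ generates $\mathcal C$. Lemma 4(b) therefore shows that $S$ is fully faithful. Its essential image is thick and contains generators, so $S$ is an equivalence. The two formulas follow. ∎

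The functors in (1) are now defined.

## 5. Moving the centre

Let $p$ lie in an alcove. Call $E\in\mathcal C$ *$(p,\lambda)$-costandard* if

$$\mathrm{Hom}(\mathcal C(p,\lambda),E)=0\qquad\text{and}\qquad
E\simeq L_\lambda\ \text{ in }\ \mathcal C/\mathcal C(p,\lambda).$$

The right orthogonal of a thick subcategory embeds fully faithfully in the Verdier quotient. So such an object is unique up to $\simeq$, and we denote it by $\nabla^p_\lambda$ when it exists.

Consider two kinds of move on alcoves, each with an associated functor:

- translate any alcove by $\mu\in X$, with functor $\theta_\mu$;
- reflect an alcove in the strip $0<\alpha^\vee<1$ by the simple reflection $s_\alpha$, with functor $S_\alpha$.

Suppose a sequence of moves starts at an alcove $a$ and has product $w\in\widehat W$. We call the composite functor $\Phi$ a *transport of $a$ along $w$*. Lemmas 2 and 3 and Proposition 5 give, for every $p\in a$,

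$$\kappa\Phi\simeq J_w\kappa,\qquad
E\text{ is }(p,\lambda)\text{-costandard}\iff\Phi E\text{ is }(wp,w\lambda)\text{-costandard}.\tag{8}$$

**Lemma 6.**

(a) *The object $\nabla^p_\lambda$ exists and depends only on $\lambda$ and the alcove $a$ containing $p$. Writing it as $\nabla^a_\lambda$, we have $\kappa\nabla^a_\lambda\simeq A_\lambda$.*

(b) *If $a$ and $a'$ are adjacent along $H_{\beta,n}$, with $\beta>0$ and $\langle\lambda,\beta^\vee\rangle\ge n$, then $\nabla^a_\lambda\simeq\nabla^{a'}_\lambda$.*

*Proof.* Let $p,p'$ lie in alcoves, and assume:

$$\langle\lambda,\beta^\vee\rangle>n\quad\text{for every }H_{\beta,n}\ (\beta>0)\text{ separating }p\text{ from }p'.\tag{$*$}$$

We construct one object that is costandard for both $(p,\lambda)$ and $(p',\lambda)$, and whose image under $\kappa$ is $\simeq A_\lambda$. This proves (a) and the case of strict inequality in (b).

By $(*)$, the points $\lambda-p$ and $\lambda-p'$ lie in the same open Weyl chamber. We induct on the number of positive coroots that are negative on this chamber.

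Suppose the chamber is dominant. Then $|\mu-p|\ge|\lambda-p|$ for all $\mu\in\lambda+Q_+$, and likewise for $p'$. By Lemmas 1(b) and 2, the object $L_\lambda$ works.

Otherwise, choose a simple root $\alpha$ such that $\alpha^\vee$ is negative on the chamber. A hyperplane $H_{\alpha,n}$ separating $p$ from $p'$ would have $n>\langle\lambda,\alpha^\vee\rangle$, contrary to $(*)$. Hence $p$ and $p'$ lie in one strip $m<\alpha^\vee<m+1$. The single functor

$$\Phi=\theta_{m s_\alpha\varpi}\,S_\alpha\,\theta_{-m\varpi}$$

therefore transports both alcoves along $s_\alpha$.

The triple $(s_\alpha p,s_\alpha p',s_\alpha\lambda)$ again satisfies $(*)$, because $s_\alpha$ permutes the positive roots other than $\alpha$. The induction parameter has dropped by one. Apply $\Phi^{-1}$ to the object constructed for this triple, and use (8).

It remains to prove (b) when $\lambda\in H_{\beta,n}$. For $\mu\ne\lambda$, the perpendicular bisector of $\lambda$ and $\mu$ does not contain $\lambda$, so it is not $H_{\beta,n}$. Choose a point $p_0$ in the interior of the common wall that lies on none of these countably many bisectors. Then $\mathcal C(p,\lambda)$ is constant for $p$ near $p_0$, and hence so is $\nabla^p_\lambda$. ∎

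From now on, write $\nabla_\lambda=\nabla^{a_0}_\lambda$.

**Proposition 7.** *Let $s\in\mathbb S$.*

(a) *We have $\kappa R_s\cong\mathsf B_s\kappa$ and $\kappa S_s\simeq J_s\kappa$. There are triangles*

$$S_sE\to R_sE\to E,\qquad E\to R_sE(2)\to S_s^{-1}E.\tag{9}$$

(b) *If $\lambda$ lies on $H_s$, or on the side opposite to $a_0$, then $S_s\nabla_\lambda\simeq\nabla_{s\lambda}$. Otherwise, $S_s^{-1}\nabla_\lambda\simeq\nabla_{s\lambda}$.*

(c) *If $\nu\in X_0$, then $\nabla_\nu\simeq L_\nu$, and $\mathrm{Ext}^\bullet(L_\nu,\nabla_\lambda)=0$ for $\lambda\ne\nu$.*

(d) *For every $\lambda$, some product $\Psi$ of the functors $S_s$ satisfies $\Psi\nabla_\lambda\simeq L_\nu$ with $\nu\in X_0$.*

*Proof.* We first note that $(R_s,S_s)$ is the conjugate of some $(R_\alpha,S_\alpha)$ by a transport of $a_0$ along an element $w$, where

$$wH_s=H_{\alpha,0}\qquad\text{and}\qquad\alpha^\vee>0\text{ on }wa_0.$$

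For $s=s_\alpha$, take $w=1$. In the situation of (1), take $w=t_\varpi v$. The functor $\Phi_s$ is a transport because the expression for $v$ is reduced. The two displayed properties follow from $\langle wp,\alpha^\vee\rangle=1-\langle p,\beta^\vee\rangle$.

(a) The formulas follow from Lemma 3 and (8). The first triangle holds by definition. Lemma 3 gives $S_sR_s\cong R_s(-2)$, so applying $S_s^{-1}$ to the first triangle gives the second.

(b) Put $a=wa_0$ and $\mu=w\lambda$. In the first case, $\langle\mu,\alpha^\vee\rangle\le0$. By (8) and Lemma 6(b),

$$S_\alpha\nabla^a_\mu\simeq\nabla^{s_\alpha a}_{s_\alpha\mu}\simeq\nabla^a_{s_\alpha\mu}.$$

Now apply the inverse of the transport. The second case is the first applied to $s\lambda$.

(c) Choose $p\in a_0$ so close to $\nu$ that $\nu$ is the unique nearest weight. Then $\mathcal C(p,\nu)=0$, and $L_\nu\in\mathcal C(p,\lambda)$ for all $\lambda\ne\nu$.

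(d) Fix $p\in a_0$. If $\lambda\notin X_0$, some wall $H_s$ strictly separates $\lambda$ from $a_0$. Then $|s\lambda-p|<|\lambda-p|$. Apply (b) and induct. ∎

## 6. Proof of the theorem

Let $\mathcal F$ be the closure of the objects $\nabla_\lambda(j)$ under extensions.

**Step 1: the image under $\kappa$.** By (9) and Proposition 7(b), each $R_s$ preserves $\mathcal F$. So every $R_{s_1}\cdots R_{s_n}L_\nu$ belongs to $\mathcal F$. Its image under $\kappa$ is as stated, by Lemma 2 and Proposition 7(a).

**Step 2: vanishing of Ext.** Consider the following property of an object $E$:

$$\mathrm{Ext}^i(E,\nabla_\lambda)=0\quad\text{for all }i\ne0\text{ and all }\lambda.$$

It holds for $L_\nu$ with $\nu\in X_0$, by Lemma 1(b) and Proposition 7(c).

Suppose it holds for $E$, and fix $s$ and $\lambda$. Choose $\epsilon=\pm1$ with $S_s^\epsilon\nabla_\lambda\simeq\nabla_{s\lambda}$. By (9), $R_sE$ is an extension of grading shifts of $E$ and $S_s^{-\epsilon}E$, in some order. Moreover,

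$$\mathrm{Ext}^i(S_s^{-\epsilon}E,\nabla_\lambda)\simeq\mathrm{Ext}^i(E,\nabla_{s\lambda}).$$

So the property holds for $R_sE$. With Step 1, this gives $\mathrm{Ext}^i(\mathcal T,\mathcal T)=0$ for $i\ne0$.

**Step 3: generation.** The subcategory generated by $\mathcal T$ is stable under each $R_s$, and hence under each $S_s^{-1}$ by (9). By Proposition 7(d), it contains every $\nabla_\lambda$. By induction on $|\lambda-p|$ for a fixed $p\in a_0$, it contains every $L_\lambda$. So it equals $\mathcal C$.

**Step 4: full faithfulness.** Call a pair $(E,F)$ *good* if

$$\kappa:\mathrm{Ext}^i(E,F)\to\mathrm{Ext}^i_{\widetilde A}(\kappa E,\kappa F)$$

is bijective for $i\le0$ and injective for $i=1$. Goodness is preserved by:

- extensions in either variable, by the four and five lemmas;
- replacing $F$ by $F[-1]$;
- applying $S_s^{\pm1}$ to both variables, by Proposition 7(a).

We claim that $(L_\nu,\nabla_\lambda)$ is good for $\nu\in X_0$. If $\lambda=\nu$, the source is $A$ in degree zero, and it maps isomorphically onto $\mathrm{Ext}^0(A_\nu,A_\nu)=A$.

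If $\lambda\ne\nu$, the source vanishes, so we only need $\mathrm{Ext}^0(A_\nu,A_\lambda)=0$. The module $A_\lambda$ is the coordinate ring of the irreducible subvariety

$$\{(\xi+\hbar\lambda,\ \hbar,\ W\xi)\}\subset\mathfrak t^*\times\mathbb A^1\times\mathfrak t^*/W.$$

These subvarieties all have the same dimension. They are pairwise distinct, as one sees by setting $\hbar=1$ and $W\xi=0$. So some function vanishes on the support of $A_\nu$ and acts injectively on $A_\lambda$. This proves the claim.

Let $\mathcal F^+$ be the closure under extensions of all $\mathcal F[-i]$ with $i\ge0$. By the claim, $(L_\nu,F)$ is good for every $F\in\mathcal F^+$. Step 1 and the triangle

$$F[-1]\to S_sF\to R_sF$$

show that each $S_s$ preserves $\mathcal F^+$.

Given $\lambda$, choose $\Psi$ as in Proposition 7(d). For $F\in\mathcal F^+$, the pair $(\Psi\nabla_\lambda,\Psi F)\simeq(L_\nu,\Psi F)$ is good. Hence $(\nabla_\lambda,F)$ is good. Taking extensions in the first variable shows that **$\kappa$ is fully faithful on $\mathcal F$**. By Step 1, it is fully faithful on $\mathcal T$.

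**Conclusion.** Idempotents split in $\mathcal C$, so Steps 1 and 4 show that $\kappa:\mathcal T\to\mathcal M$ is an equivalence. Steps 2 and 3 and the tilting theorem give $\mathcal C\cong K^b(\mathcal T)$. ∎

## 7. Complements

### 7.1. The Grothendieck and Springer resolutions

For a graded quotient $\bar A$ of $A$, let $\mathcal M_{\bar A}$ be obtained from $\mathcal M$ by tensoring graded morphism spaces over $A$ with $\bar A$, taking degree zero, and splitting idempotents.

**Corollary 8.** *There are equivalences*

$$D^b\mathrm{Coh}^{G\times\mathbb G_m}(\tilde{\mathfrak g})\cong K^b(\mathcal M_{A/\hbar}),\qquad
D^b\mathrm{Coh}^{G\times\mathbb G_m}(\tilde{\mathcal N})\cong K^b(\mathcal M_k).$$

*These equivalences, and those of the theorem, also hold without gradings.*

*Proof.* Let $E,F\in\mathcal T$. We first show that $\mathrm{Ext}^0(E,F)$ is free over $A$. All our functors are linear for the right action of $Z$, and $A$ is finite free over $Z$. The induction in Step 2 therefore shows that $\mathrm{Ext}^0(E,F)$ is finite free over $Z$. So it is zero or a Cohen–Macaulay $\widetilde A$-module of dimension $\dim A$. It is finite over $A$ by the theorem, hence free over $A$ by the Auslander–Buchsbaum formula.

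The sheaf $\mathscr D$ is flat over $A$. For $\bar A=A/\hbar$ or $k$, the algebra $\mathscr D\otimes_A\bar A$ is the direct image on $G/B$ of $\mathcal O_{\tilde{\mathfrak g}}$ or $\mathcal O_{\tilde{\mathcal N}}$, respectively. Put $\bar E=E\otimes_A^L\bar A$. Adjunction and the Koszul resolution of $\bar A$ give

$$\mathrm{Ext}^\bullet(\bar E,\bar F)=\mathrm{Ext}^0(E,F)\otimes_A\bar A,$$

in cohomological degree zero.

The objects $\bar E$ generate all the $\bar L_\lambda$, which generate the whole category by the proof of Lemma 1(a). Now apply the tilting theorem. The proof of Lemma 1(a) also works without gradings, and our $\mathrm{Ext}^i$ computes morphisms in the ungraded category. This gives the last assertion. ∎

The theorem and this corollary are the statements that Dodd combines with [BY] for his application to Iwahori–Whittaker sheaves [D, §5.1]. That deduction is unchanged.

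### 7.2. Braid relations and Dodd's choices

**Corollary 9.** *Any two transports $\Phi,\Phi'$ of $a_0$ along the same element of $\widehat W$ satisfy $\Phi\simeq\Phi'$.*

*Proof.* By (8), the functor $\Xi=\Phi^{-1}\Phi'$ preserves $\mathcal F$. After a grading shift, $\kappa\Xi\cong\kappa$. By Step 4, $\Xi$ is isomorphic to the identity on $\mathcal F$, hence on $\mathcal T$.

A dg endofunctor $\Xi$ of $K^b(\mathcal T)$ is determined by the $\mathcal T$-bimodule $R\mathrm{Hom}(E,\Xi F)$. Here this bimodule is concentrated in degree zero and is the diagonal bimodule. ∎

In particular, the $S_\alpha$ satisfy the finite braid relations up to $\simeq$, and

$$S_\alpha\theta_\lambda\simeq\theta_\lambda S_\alpha\quad\text{if }\langle\lambda,\alpha^\vee\rangle=0,\qquad
S_\alpha\theta_\lambda S_\alpha\simeq\theta_{s_\alpha\lambda}\quad\text{if }\langle\lambda,\alpha^\vee\rangle=1.$$

Together with $\theta_\lambda\theta_\mu\cong\theta_{\lambda+\mu}$, these are the relations in Bernstein's presentation of the extended affine braid group [R, appendix]. The generator $\mathsf T_{s_\alpha}$ acts by $S_\alpha^{-1}$, which is Dodd's convention up to a grading shift.

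Dodd builds his tilting objects from the objects $\mathsf T_\omega\mathscr D$, where $\omega$ stabilizes $a_0$. For an affine simple reflection $s$, he uses the functor $b^{-1}R_\alpha b$, where $b^{-1}\mathsf T_{s_\alpha}b=\mathsf T_s$. We check that this agrees with §2.

Suppose $w=t_\lambda v$ and $wa_0$ lies in the dominant chamber. Counting separating hyperplanes gives $\ell(t_\lambda)=\ell(w)+\ell(v)$. Hence

$$\mathsf T_w=\theta_\lambda(\mathsf T_{v^{-1}})^{-1}.$$

Taking $w=\omega$ gives $\mathsf T_\omega\mathscr D\simeq L_{\omega(0)}$, and the weights $\omega(0)$ are exactly the elements of $X_0$.

Taking $w=t_\varpi v$ as in (1) shows that $\mathsf T_w$ acts by $\Phi_s$. Since $s_\alpha w=ws$ has length $\ell(w)+1$, we have $\mathsf T_w^{-1}\mathsf T_{s_\alpha}\mathsf T_w=\mathsf T_s$. So (1) is one of Dodd's choices.

For any other choice, the functor $b^{-1}R_\alpha b$ still satisfies Proposition 7(a), up to grading shifts, by the braid relations. The resulting objects therefore lie in $\mathcal F$ and have the same images under $\kappa$ as ours. By Step 4, they are isomorphic to ours. Every choice thus gives the same category $\mathcal T$.

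### 7.3. The characteristic

Dodd notes that his constructions make sense in large positive characteristic. The theorem as formulated does require characteristic zero.

Take $G=SL_2$ in odd characteristic $\ell$, and identify $X$ with $\mathbb Z$. Then $A_\ell\cong A_0$. Since $\mathsf B_sM$ contains $J_sM(-2)$, some module $\mathsf B_{s_1}\cdots\mathsf B_{s_n}A_1$ contains a shift of $A_0$. However, $\mathrm{Ext}^0(L_0,R_{s_1}\cdots R_{s_n}L_1)=0$, because the centre of $G$ acts on the two objects by different characters.

## References

- **[AB]** S. Arkhipov, R. Bezrukavnikov, *Perverse sheaves on affine flags and Langlands dual group*, Israel J. Math. 170 (2009).
- **[B]** R. Bezrukavnikov, *Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves*, Invent. Math. 166 (2006).
- **[BF]** R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008).
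- **[BM]** R. Bezrukavnikov, I. Mirković, *Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution*, Ann. of Math. 178 (2013).
- **[BR]** R. Bezrukavnikov, S. Riche, *Affine braid group actions on derived categories of Springer resolutions*, Ann. Sci. Éc. Norm. Supér. 45 (2012).
- **[BS]** P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).
- **[BY]** R. Bezrukavnikov, Z. Yun, *On Koszul duality for Kac–Moody groups*, Represent. Theory 17 (2013).
- **[D]** C. Dodd, *Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras*, arXiv:1108.4028.
- **[DT]** G. Dhillon, J. Taylor, *The universal monodromic Arkhipov–Bezrukavnikov equivalence*, arXiv:2501.14156.
- **[G]** V. Ginzburg, *Nil Hecke algebras and Whittaker D-modules*, arXiv:1706.06751.
- **[HS]** D. Halpern-Leistner, S. Sam, *Combinatorial constructions of derived equivalences*, J. Amer. Math. Soc. 33 (2020).
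- **[K]** B. Keller, *Deriving DG categories*, Ann. Sci. Éc. Norm. Supér. 27 (1994).
- **[L]** I. Losev, *On modular Soergel bimodules, Harish-Chandra bimodules, and category O*, arXiv:2302.05782.
- **[MR1]** C. Mautner, S. Riche, *On the exotic t-structure in positive characteristic*, arXiv:1412.6818.
- **[MR2]** C. Mautner, S. Riche, *Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirković–Vilonen conjecture*, J. Eur. Math. Soc. 20 (2018).
- **[R]** S. Riche, *Geometric braid group action on derived categories of coherent sheaves*, with an appendix joint with R. Bezrukavnikov, Represent. Theory 12 (2008).
- **[vdK]** W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. 201 (1989).
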